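\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\KR}[1]{\textsc{$#1$-Kempe Reachability}}

\title{Complexity of Kempe-equivalence in triangulations of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1978, Meyniel showed that Kempe-changes connect all the $5$-colorings of a planar graph.
With three colors, in contrast, it is PSPACE-complete to decide whether two colorings of a planar graph are connected in this way.
In this paper, we settle the remaining case of four colors: the problem is PSPACE-complete.
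This holds even for triangulations of the $2$-sphere with bounded degree and only four vertices of odd degree,
whereas by a theorem of Fisk the answer is always YES if no vertex has odd degree.
Moreover, the problem is PSPACE-complete for $3$-colorable triangulations of the torus,
and so is its counterpart for $3$-edge-colorings of cubic planar graphs.
The proof rests on a height function, which we describe through the signatures and nonsingular edges with which Ito et al.\ analyzed recoloring at single vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

In 1978, Meyniel~\cite{Mey} showed that any two $5$-colorings of a planar graph are \emph{Kempe-equivalent}.
Deschamps et al.~\cite{DFKLP} later proved that polynomially many Kempe-changes suffice.
The case of four colors, for which Kempe invented his operation, is less well understood.
Fisk~\cite{Fis73} proved that the $4$-colorings of a triangulation of the $2$-sphere form a single class when all degrees are even.
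This was extended to $3$-colorable planar graphs by Mohar~\cite{Moh} and to $4$-critical planar graphs by Feghali~\cite{Feg}.
On the other hand, the icosahedron already has inequivalent $4$-colorings.

We recall the definitions.
For a $k$-coloring of a graph and two colors $c$ and $c'$, a \emph{$\{c,c'\}$-chain} is a connected component of the subgraph induced by the vertices with these colors.
A \emph{Kempe-change} swaps $c$ and $c'$ on one such chain.
Two $k$-colorings are \emph{Kempe-equivalent} if a sequence of Kempe-changes leads from one to the other.
The associated computational problem is the following.
\begin{description}
\item[\underline{\KR{k}}]
\item[Input:] A graph $G$ together with two of its $k$-colorings.
\item[Output:] YES if the two colorings are Kempe-equivalent, and NO otherwise.
\end{description}

Bonamy et al.~\cite{BHI} proved that \KR{k} is PSPACE-complete for each $k\ge 3$, and for $k=3$ even on planar graphs of maximum degree six.
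Hoang~\cite{Hoa} recently obtained PSPACE-completeness on claw-free graphs for $k \ge 3$.
On planar graphs, every instance is a YES-instance if $k\le 2$ or $k\ge 5$.
To our knowledge, this has left exactly one case open:
\emph{How hard is it to decide whether two $4$-colorings of a planar graph are Kempe-equivalent?}
Fisk's theorem suggests a second question:
\emph{Does the problem remain easy for triangulations that are close to the even triangulations of the sphere?}

We answer these questions as follows.
\begin{enumerate}
\item \KR{4} is PSPACE-complete for planar graphs.
This holds even for triangulations of the $2$-sphere with maximum degree at most $18$ and exactly four vertices of odd degree (Theorem~\ref{thm:main}(1)).
\item \KR{4} is PSPACE-complete for $3$-colorable triangulations of the torus (Theorem~\ref{thm:main}(2)).
\item Kempe-equivalence of $3$-edge-colorings is PSPACE-complete for $3$-connected cubic planar graphs (Corollary~\ref{cor:edge}).
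\end{enumerate}

The first result completes the classification for planar graphs.
It also shows that, unless $\mathrm{NP}=\mathrm{PSPACE}$, the polynomial bound of~\cite{DFKLP} has no analogue for pairs of equivalent $4$-colorings.

The second result is related to the Wang--Swendsen--Koteck\'y dynamics of statistical physics, whose moves at zero temperature are Kempe-changes.
Mohar and Salas~\cite{MS} proved that the degree modulo $12$ of a $4$-coloring is a Kempe invariant on $3$-colorable triangulations of orientable surfaces.
They used it to show that the dynamics is not ergodic on triangular-lattice tori.
Our result says that, already on the torus, no invariants computable in polynomial time can separate all the classes, unless $\mathrm{P}=\mathrm{PSPACE}$.

Let us explain the difficulty.
Reductions for recoloring at single vertices, such as that of Bonsma and Cereceda~\cite{BC}, restrict the colors of a vertex by attaching small frozen gadgets to it.
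A Kempe-change can permute the colors of such a gadget.
To prevent this, the chains of all the gadgets have to be linked, for each of the six pairs of colors.
In the plane, these links must cross the wires of the reduction, and they must survive whatever the wires do.

Our tool is a height function, which we describe in terms used in the work of Ito et al.~\cite{Ito} on recoloring single vertices in even triangulations of the sphere.
Building on Heawood and Fisk, they read a $4$-coloring from the \emph{signatures} of its faces, and decompose its \emph{nonsingular} edges into trails.
When the signatures are balanced at every vertex, they shrink the trails until a $3$-coloring is reached.
We use the same objects at the opposite extreme.
We start from a coloring in which all faces have the same signature, so that the trails are straight lines.
We then show that no recoloring inside a $3$-colorable gadget can cut such a line (Lemma~\ref{lem:trail}).
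Thus the links survive for a topological reason, and the gadgets are free to simulate nondeterministic constraint logic~\cite{HD}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and recalls nondeterministic constraint logic.
In Section~\ref{sec:chains}, we relate chains to nonsingular edges and construct triangulations with a rigid coloring.
Section~\ref{sec:pspace} is devoted to the reduction and to its consequence for edge-colorings.
Section~\ref{sec:conclusion} lists some questions that remain open.

\section{Preliminaries}\label{sec:prelim}

All colorings are proper, and the graph of a triangulation is simple.
We take the four colors to be the elements of $\Z_2^2$.
To keep the two kinds of colorings apart, we call the values of a $3$-coloring \emph{hues}; they lie in $\Z_3$.
The \emph{apexes} of an edge of a triangulation are the third vertices of the two faces containing it.

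The \emph{triangular lattice} $\T$ has vertex set $\Z^2$.
Two points are adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,1)$.
A point $p=(p_1,p_2)$ has hue $p_1+p_2 \bmod 3$ and color $\alpha_0(p):=p \bmod 2$.
A \emph{line} is a set of the form $\{\varphi=t\}$, where $t\in\Z$ and $\varphi$ is one of the functions $p_1$, $p_2$, and $p_1-p_2$.
Every face of $\T$ lies in one of the two closed half-planes bounded by a given line.
The following facts are immediate.
\begin{description}
\item[(L1)] The six neighbors of $p$ realize each combination of a hue and a color different from those of $p$ exactly once.
Two of them are adjacent if and only if they differ both in hue and in color.
\item[(L2)] The two apexes of an edge have the same hue and different colors.
\item[(L3)] For each pair of colors, the chains of $\alpha_0$ are the lines $\{\varphi=t\}$, with $\varphi$ fixed and $t$ of a fixed parity.
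\end{description}

A \emph{constraint graph} is a cubic graph $X$ in which each vertex is labeled AND or OR, and one edge is declared \emph{heavy} at each AND vertex.
An orientation of $X$ is \emph{legal} if
\begin{itemize}
\item every OR vertex has at least one incoming edge, and
\item at every AND vertex, either the heavy edge is incoming or both of the other edges are incoming.
\end{itemize}
Note that these conditions are preserved when more edges are counted as incoming.
We use the following theorem on nondeterministic constraint logic.

\begin{theorem}[Hearn and Demaine~\cite{HD}]\label{thm:ncl}
Given a planar constraint graph and two legal orientations, it is PSPACE-complete to decide whether one can be turned into the other by reversing one edge at a time, keeping the orientation legal throughout.
\end{theorem}

\section{Chains and nonsingular edges}\label{sec:chains}

\subsection{Chains in a $3$-colorable disk}

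Let $D$ be an oriented triangulated disk, and let $\alpha$ be a $4$-coloring of $D$.
View the four colors as the vertices of an oriented tetrahedron.
As in~\cite{Ito}, the \emph{signature} of a face is $+1$ or $-1$ according as $\alpha$ maps it to the surface of the tetrahedron preserving or reversing the orientation.
An inner edge is \emph{singular} if its apexes have the same color, and \emph{nonsingular} otherwise.
Thus an edge is nonsingular exactly when its two faces have the same signature.
By (L2), all edges of $\T$ are nonsingular under $\alpha_0$.

The signatures tell us how to fold $D$ into the plane.
The resulting map is known as a height function, and it has been used both in physics~\cite{MN} and in graph theory~\cite{DMSS}.
We include the short proof.

\begin{lemma}\label{lem:develop}
Suppose that $D$ has a $3$-coloring by hues and a $4$-coloring $\alpha$.
Let $v\in V(D)$, and let $p\in\Z^2$ have the hue and the color of $v$.
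Then there is a map $h\colon V(D)\to\Z^2$ with $h(v)=p$ that preserves hues and colors and sends each face of $D$ onto a face of $\T$.
\end{lemma}

\begin{proof}
By (L1), we can place one face containing $v$ as required.
We continue from face to face.
Across a singular edge, the new face is folded onto the image of the old one.
Across a nonsingular edge, it is placed on the other side of the image of that edge.
By (L2), hues and colors are preserved in both cases.
Moreover, the orientation of the image is reversed exactly when the signature changes.

Since $D$ is a disk, it suffices to check that this rule is consistent when we go once around an inner vertex $u$.
Let $s(u)$ be the sum of the signatures of the faces at $u$.
The images of the neighbors of $u$ move along the hexagon around the image of $u$, one step forward or backward for each face according to its signature.
Hence the rule is consistent if $s(u)\equiv 0 \pmod 6$.
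The colors of the same neighbors move in the same manner along the triangle of colors other than $\alpha(u)$, and they return to the start.
This gives Heawood's congruence $s(u)\equiv0\pmod 3$.
Finally, $s(u)\equiv\deg(u)\equiv 0\pmod 2$ because $D$ is $3$-colorable.
\end{proof}

\begin{remark}
The balanced condition of~\cite{Ito} says that $s(u)=0$ for every $u$.
For $\alpha_0$, we have $|s(u)|=6$ for every $u$.
\end{remark}

The next lemma lets us find a chain by looking only at the boundary of $D$.

\begin{lemma}\label{lem:trail}
Let $D$, $\alpha$, and $h$ be as in Lemma~\ref{lem:develop}, and let $H^+$ and $H^-$ be the closed half-planes bounded by a line $\ell$.
Let $a$ and $b$ be distinct boundary vertices of $D$.
Suppose that $h$ maps one of the two boundary paths from $a$ to $b$ into $H^+$, and the other into $H^-$.
Then $D$ has a path from $a$ to $b$ that is mapped into $\ell$.
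In particular, this path uses only the two colors of $\ell$.
\end{lemma}

\begin{proof}
Call a face of $D$ \emph{upper} if its image lies in $H^+$, and \emph{lower} otherwise.
Attach an extra upper face along the first boundary path and an extra lower face along the second, outside $D$.
Let $E_\ell$ be the set of edges of $D$ that lie between an upper face and a lower face.
(Its inner edges are exactly the nonsingular edges mapped into $\ell$.)
Both ends of an edge in $E_\ell$ are mapped into $H^+\cap H^-=\ell$.

Around any vertex, the faces switch between upper and lower an even number of times.
At $a$ and at $b$, exactly one of these switches takes place between the two extra faces.
All other switches take place across edges of $E_\ell$.
Hence $a$ and $b$ are the only vertices of odd degree in $E_\ell$, and so $E_\ell$ contains a trail from $a$ to $b$.
\end{proof}

\subsection{Triangulations with a rigid coloring}

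We next close up the lattice so that all lines with the same pair of colors merge into one chain.
Let $m\ge5$ be an integer with $m\equiv2\pmod 3$, and put
\[
\Gamma:=\Z\,(2m,\,2)+\Z\,(2,\,2m+6).
\]
Let $T_m:=\T/\Gamma$, and let $S_m$ be the quotient of $T_m$ by the involution $p\mapsto -p$.
Triangulations of the latter kind are classical; they are dual to the cubic polyhedra whose faces are triangles and hexagons~\cite{GM}.

\begin{lemma}\label{lem:base}
The graphs $T_m$ and $S_m$ have $O(m^2)$ vertices, and the following hold.
\begin{itemize}
\item[{\rm (1)}] $T_m$ is a triangulation of the torus, and the hues of $\T$ descend to it.
$S_m$ is a triangulation of the $2$-sphere with four vertices of degree three and all other vertices of degree six.
\item[{\rm (2)}] The coloring $\alpha_0$ descends to $T_m$ and to $S_m$, where it has exactly one chain for each pair of colors.
\item[{\rm (3)}] The square $Q:=[m/4,3m/4]^2$ is embedded in both surfaces, and it avoids the vertices of degree three.
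\end{itemize}
\end{lemma}

\begin{proof}
The index of $\Gamma$ in $\Z^2$ is $4(m^2+3m-1)$.
Every nonzero vector $i(2m,2)+j(2,2m+6)$ has maximum norm at least $2m-2$: look at the first coordinate if $|i|\ge|j|$, and at the second otherwise.
Since $\Gamma\subseteq2\Z^2$, the coloring $\alpha_0$ descends to both quotients.
In particular, they have no loops.

(1) Both generators of $\Gamma$ have hue $0$, so the hues descend to $T_m$.
The involution has four fixed points on the torus, namely those of $\frac12\Gamma/\Gamma$, and they are vertices.
Hence the quotient is a sphere, and the degrees are as stated.

To exclude multiple edges, suppose that two distinct neighbors $q$ and $q'$ of $p$ are identified.
They have the same color, so $q'=2p-q$.
The vector $q'-q$ is too short to lie in $\Gamma$, and hence $2p=q+q'\in\Gamma$.
Then $p$ is a fixed point, and the edges $pq$ and $pq'$ are identified as well.

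(2) The images of $\Gamma$ under $p_1$, $p_2$, and $p_1-p_2$ are all equal to $2\Z$.
For the last function, this holds because $\gcd(m-1,m+2)=1$.
By (L3), all chains of a given pair of colors in $\T$ are therefore translates of one another by $\Gamma$.

(3) For $p,q\in Q$, the vectors $p-q$ and $p+q$ have maximum norm at most $3m/2<2m-2$, and $p+q\ne0$.
Thus $p+q\notin\Gamma$, and $p-q\in\Gamma$ only if $p=q$.
\end{proof}

\section{PSPACE-completeness}\label{sec:pspace}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:main}
\KR{4} is PSPACE-complete for each of the following classes of graphs of maximum degree at most $18$:
\begin{itemize}
\item[{\rm (1)}] triangulations of the $2$-sphere with exactly four vertices of odd degree;
\item[{\rm (2)}] $3$-colorable triangulations of the torus.
\end{itemize}
\end{theorem}

A sequence of Kempe-changes can be guessed step by step in polynomial space, so the problem is in PSPACE by Savitch's theorem.
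For the hardness, we reduce from the problem of Theorem~\ref{thm:ncl}.
Let $X$ be a planar constraint graph.

\subsection{Construction}\label{subsec:construction}

We first lay out $X$ in $\T$.
A \emph{piece} is either a face of $\T$ or the hexagon formed by the six faces around a vertex, which is called its \emph{center}.
Some sides of a piece are designated as \emph{ports}.
We choose pieces with disjoint interiors as follows.
\begin{itemize}
\item Each AND vertex of $X$ is represented by a triangle, all three sides of which are ports.
\item Each OR vertex is represented by a hexagon with three pairwise disjoint ports.
\item Each edge of $X$ is represented by a \emph{wire}, which is a nonempty sequence of triangles with two ports each.
Consecutive triangles share a port, and the two remaining ports are shared with the pieces of the two ends of the edge.
\end{itemize}
Thus every port belongs to exactly two pieces.

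Such a layout of polynomial size can be found in polynomial time.
Take a planar orthogonal grid drawing of $X$~\cite{Val}, magnify it by a large constant, and follow each edge by a strip of triangles.
Then reroute the three strips within a bounded neighborhood of each vertex so that they reach its ports.

Choose $m$, of polynomial size, so that a translate of the layout lies in the square $Q$.
Let $G_0$ be $S_m$ for Theorem~\ref{thm:main}(1), and $T_m$ for Theorem~\ref{thm:main}(2).
By Lemma~\ref{lem:base}(3), we may regard the pieces as parts of $G_0$.

The graph $G$ is obtained from $G_0$ in three steps.
First, delete the center of each hexagon.
Second, subdivide each port by a new vertex, called a \emph{switch}, and give it the common hue of the two apexes of the port.
Third, fill each piece as described below.
In the description, a \emph{copy} of a vertex $p$ of $\T$ is a new vertex that has the hue of $p$ and the \emph{standard color} $\alpha_0(p)$.

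\begin{description}
\item[Wire triangle.]
Let the corners be $a,b,c$, with switches $x$ on $ab$ and $y$ on $bc$.
Add the edge $xy$, and add a copy $u$ of $b$ adjacent to $a$, $x$, $y$, and $c$.

\item[AND triangle.]
Let the corners be $a,b,c$, with switches $x$ on $ab$, $y$ on $bc$, and $y'$ on $ca$, where $ab$ is the port of the heavy edge.
Add the edges $xy$ and $xy'$.
Add a copy $u$ of $b$ and a copy $u'$ of $a$.
Join $u$ to $x$, $y$, $c$, and $u'$, and join $u'$ to $x$, $y'$, and $c$.

\item[OR hexagon.]
Let $o$ be the center, and let $a_0,b_0,a_1,b_1,a_2,b_2$ be the corners in cyclic order, with a switch $x_k$ on $a_kb_k$ for each $k\in\Z_3$.
For each $k$, add a copy $o_k$ of $o$, a copy $u_k$ of $a_k$, and a vertex $w_k$ with the hue of $b_k$.
Add one more vertex $z$ with the hue of $a_0$.
The faces are, for $k\in\Z_3$,
\begin{gather*}
a_kx_kw_k,\qquad x_ku_kw_k,\qquad x_kb_ku_k,\qquad u_kb_ko_k,\qquad w_ku_ko_k,\\
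b_ka_{k+1}o_k,\qquad o_ka_{k+1}w_{k+1},\qquad w_ko_kz,\qquad o_kw_{k+1}z.
\end{gather*}
Thus $z$ is surrounded by the cycle $w_0o_0w_1o_1w_2o_2$, the vertex $w_k$ by $a_kx_ku_ko_kzo_{k-1}$,
the vertex $o_k$ by $w_ku_kb_ka_{k+1}w_{k+1}z$, and the vertex $u_k$ by $x_kb_ko_kw_k$.
\end{description}

Each filled piece is a triangulated disk on which the hues form a $3$-coloring.
Hence $G$ is a triangulation of the same surface as $G_0$.
On the torus, $G$ is $3$-colorable.
On the sphere, all degrees in $G$ are even, except at the four vertices of degree three.

The vertices of $G_0$ that remain in $G$ are called \emph{lattice vertices}.
Each of them gains at most two neighbors for each incident face of $G_0$, and every new vertex has degree at most ten.
So the maximum degree of $G$ is at most $18$.

\subsection{Colorings and Kempe-changes in $G$}

A $4$-coloring of $G$ is \emph{normal} if it agrees with $\alpha_0$ on the lattice vertices.
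In a normal coloring, a switch avoids the colors of the two ends of its port.
By (L2), it therefore has the color of exactly one of the two apexes of the port in $\T$.
We say that it \emph{points into} the piece containing that apex, and \emph{points out of} the other piece.

When we discuss an OR hexagon, we rename the colors so that $o$ has color $\infty$ and $a_k$ has color $k\in\Z_3$.
Then $b_k$, which is opposite to $a_{k-1}$, has color $k-1$.
The switch $x_k$ has color $\infty$ if it points in, and color $k+1$ if it points out.

\begin{lemma}\label{lem:constraints}
In every normal coloring, the following hold.
\begin{itemize}
\item[{\rm (1)}] At least one switch of a wire triangle points into it.
\item[{\rm (2)}] In an AND triangle, either $x$ points in or both $y$ and $y'$ point in.
\item[{\rm (3)}] At least one switch of an OR hexagon points into it.
\end{itemize}
\end{lemma}

\begin{proof}
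A switch that points out of a triangle has the color that is missing from the three corners.
Two adjacent switches cannot both have this color, which proves (1) and (2).

For (3), suppose that $x_k$ has color $k+1$ for every $k$.
The vertex $u_k$ is adjacent to $x_k$ and $b_k$, and the vertex $o_k$ is adjacent to $a_{k+1}$ and $b_k$.
Thus both avoid $k+1$ and $k-1$.
Being adjacent, they have the colors $k$ and $\infty$ in some order.
Their common neighbor $w_k$ is also adjacent to $x_k$, so it has color $k-1$.

Since this holds for every $k$, the vertex $z$ has color $\infty$.
Hence $o_k$ has color $k$.
But its neighbor $w_{k+1}$ also has color $k$, a contradiction.
\end{proof}

The following lemma is the heart of the reduction.
It holds however the inner vertices of the pieces are colored.

\begin{lemma}\label{lem:linked}
For every normal coloring $\alpha$ and every pair of colors $\{c,c'\}$, all lattice vertices with these colors lie in one $\{c,c'\}$-chain of $G$.
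\end{lemma}

\begin{proof}
By Lemma~\ref{lem:base}(2), any two such vertices are joined in $G_0$ by a path colored with $c$ and $c'$.
This path may use a port, and it may cross a hexagon along a diagonal through the center.
All its other edges are edges of $G$.
It therefore suffices to replace each port and each diagonal by a path of $G$ with the same ends and the same two colors.

Let $D$ be a filled piece.
Apply Lemma~\ref{lem:develop} to $D$ and $\alpha$, sending one corner to its own position in $\T$.
By (L1), the image of a vertex is determined by its hue, its color, and the image of a neighbor.
Going around the boundary of $D$, we find that every corner is sent to its own position.
Every switch is sent to the apex of its port whose color it has.

Consider a port $ab$.
Take $D$ to be the piece out of which its switch $x$ points, and let $\ell$ be the line through $a$ and $b$.
Write $\ell=\{\varphi=t\}$, changing the sign of $\varphi$ if necessary so that the piece lies in $\{\varphi\le t\}$.
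The boundary path $axb$ is mapped into $\{\varphi\ge t\}$.

The other boundary path is mapped into $\{\varphi\le t\}$.
This is clear for the corners and for the switches that point in.
If $D$ is a triangle, another switch that points out is sent to $\{\varphi=t-1\}$.
If $D$ is a hexagon, such a switch is sent to $\{\varphi=t-2\}$.
Hence Lemma~\ref{lem:trail} gives the required path from $a$ to $b$.

Next, consider the diagonal of a hexagon from $a_k$ to $b_{k+1}$, and let $\ell$ be the line containing it.
Each side of the hexagon, together with both its apexes, lies in a closed half-plane bounded by $\ell$.
Hence the boundary paths $a_kx_kb_ka_{k+1}x_{k+1}b_{k+1}$ and $b_{k+1}a_{k+2}x_{k+2}b_{k+2}a_k$ are mapped into opposite closed half-planes.
Lemma~\ref{lem:trail} applies again.
\end{proof}

A Kempe-change is \emph{local} if its chain contains no lattice vertex.
Local changes keep a coloring normal.

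\begin{lemma}\label{lem:local}
The following hold.
\begin{itemize}
\item[{\rm (1)}] Two Kempe-equivalent normal colorings are connected by a sequence of local changes.
\item[{\rm (2)}] A local change of a normal coloring recolors at most one switch.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\alpha$ be normal.
We show by induction that every coloring obtained from $\alpha$ by Kempe-changes has the form $\pi\circ\gamma$,
where $\pi$ is a permutation of the colors and $\gamma$ is obtained from $\alpha$ by local changes.

A Kempe-change of $\pi\circ\gamma$ corresponds to a Kempe-change of $\gamma$, say at a $\{c,c'\}$-chain $K$.
If this change is local, we are done.
Otherwise, by Lemma~\ref{lem:linked}, no other $\{c,c'\}$-chain contains a lattice vertex.
Changing $K$ has the same effect as changing all the other $\{c,c'\}$-chains and then swapping $c$ and $c'$ on the whole graph.
This completes the induction.

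If $\pi\circ\gamma$ is normal, then $\pi$ is the identity, since all four colors occur on the lattice vertices.

(2) Let $K$ be a $\{c,c'\}$-chain without lattice vertices.
If $K$ contains a switch, then the ends of its port have the two colors other than $c$ and $c'$.
Different ports of one piece have different pairs of colors, so $K$ contains at most one switch of each piece.
If $K$ contained two switches, then a shortest path in $K$ between two switches would stay within one piece.
This is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first describe the colorings used in the simulation.
Let directions of the switches be given that satisfy the three conclusions of Lemma~\ref{lem:constraints}.
For each OR hexagon, choose a \emph{support}, that is, a set $I\subseteq\Z_3$ of size one or two such that $x_k$ points in for every $k\in I$.

Color the lattice vertices by $\alpha_0$, the switches according to their directions, and all copies by their standard colors.
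In each OR hexagon, give $w_k$ the color $k+1$ if $k\in I$, and the color $k-1$ otherwise.
The three vertices $w_k$ do not all have the same color, because $w_k$ avoids $k$.
They do not have three different colors either, because $I\ne\emptyset,\Z_3$.
Give $z$ the unique color of $\Z_3$ that they miss.

This is a proper coloring.
Indeed, a copy in a triangle never has one of the two colors available to an adjacent switch, and two adjacent switches never both point out.
In a hexagon, $u_k$ and $o_k$ have the colors $k$ and $\infty$, and $w_k$ has the color $k+1$ only when $x_k$ has the color $\infty$.
We call a coloring of this form \emph{standard}.

\begin{lemma}\label{lem:support}
Two standard colorings with the same directions of the switches are Kempe-equivalent.
\end{lemma}

\begin{proof}
Any two supports of a hexagon are connected by adding or removing one element at a time, while remaining supports.
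So suppose that the supports of one hexagon differ in the element $k$ only, and that all other supports agree.
Then $x_k$ has color $\infty$, and $w_k$ has to change between $k+1$ and $k-1$.
All neighbors of $w_k$ other than $z$ have color $k$ or $\infty$.

Exactly one of $k+1$ and $k+2$ belongs to the supports.
If it is $k+1$, then $w_{k+1}$, $w_{k+2}$, and $z$ have the colors $k-1$, $k+1$, and $k$ in both colorings.
Thus $\{w_k\}$ is a $\{k+1,k-1\}$-chain.
If it is $k+2$, then $w_{k+1}$ and $w_{k+2}$ both have color $k$.
Thus $\{w_k,z\}$ is a $\{k+1,k-1\}$-chain.
In either case, the Kempe-change at this chain turns one coloring into the other.
\end{proof}

For a legal orientation $\sigma$ of $X$, let $\alpha_\sigma$ be a standard coloring in which all switches of each wire point toward the head of the corresponding edge.
It exists because $\sigma$ is legal, and it can be computed in polynomial time.

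\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ and $\sigma'$ be legal orientations of $X$.
We show that they are connected by legal reversals if and only if $\alpha_\sigma$ and $\alpha_{\sigma'}$ are Kempe-equivalent.

We first prove the only-if part.
We may assume that $\sigma'$ arises from $\sigma$ by reversing one edge $e$, whose head changes from $v$ to $v'$.
If $v$ is an OR vertex, then it has an incoming edge other than $e$, since $\sigma'$ is legal.
By Lemma~\ref{lem:support}, we may then assume that the support at $v$ does not contain the port of $e$.

Now reverse the switches on the wire of $e$ one by one, starting at the piece of $v$.
At every moment, each triangle of the wire has a switch pointing in.
The conditions at $v$ and $v'$ also hold, because they do not rely on $e$.
Thus we pass through standard colorings with unchanged supports, each of which differs from the previous one at a single vertex.
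Such a step is a Kempe-change.
The last coloring is Kempe-equivalent to $\alpha_{\sigma'}$ by Lemma~\ref{lem:support}.

We next prove the if part.
By Lemma~\ref{lem:local}, there are normal colorings $\alpha_\sigma=\gamma_0,\gamma_1,\dots,\gamma_r=\alpha_{\sigma'}$
such that consecutive ones differ in at most one switch.
Say that an edge $e$ of $X$ \emph{enters} its end $v$ at time $i$ if, in $\gamma_i$, the switch between the wire of $e$ and the piece of $v$ points into that piece.
In this case, Lemma~\ref{lem:constraints}(1), applied along the wire, shows that all switches of the wire point toward $v$.
Hence $e$ enters at most one of its ends at any time.

Define an orientation $\sigma_i$ by directing each edge toward the end that it entered most recently, up to and including time $i$.
Then $\sigma_0=\sigma$ and $\sigma_r=\sigma'$, and consecutive orientations differ in at most one edge.
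Every edge that enters $v$ at time $i$ is directed toward $v$ in $\sigma_i$.
By Lemma~\ref{lem:constraints}(2) and (3), each $\sigma_i$ is therefore legal.

Together with Theorem~\ref{thm:ncl} and the properties of $G$ noted in Section~\ref{subsec:construction}, this completes the proof.
\end{proof}

\subsection{Edge-colorings}

For a $3$-edge-coloring of a cubic graph, a Kempe-change swaps the two colors on a two-colored cycle.
The correspondence with $4$-colorings used below is classical; see~\cite{Fis77,Moh}.

\begin{corollary}\label{cor:edge}
It is PSPACE-complete to decide whether two $3$-edge-colorings of a $3$-connected cubic planar graph are Kempe-equivalent.
\end{corollary}

\begin{proof}
Let $G$ be a triangulation from Theorem~\ref{thm:main}(1).
Its dual $G^*$ is cubic, planar, and $3$-connected.
A $4$-coloring $\alpha$ of $G$ induces a $3$-edge-coloring of $G^*$, in which the dual of $uv$ has color $\alpha(u)+\alpha(v)\in\Z_2^2\setminus\{0\}$.
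We show that two $4$-colorings are Kempe-equivalent if and only if the induced edge-colorings are.

A Kempe-change at a $\{c,c'\}$-chain $K$ adds $d:=c+c'$ to the colors on $K$.
No edge leaving $K$ has color $d$.
The duals of these edges therefore form disjoint two-colored cycles, and the change swaps the colors on each of them.

Conversely, swapping the colors on a cycle of $G^*$ that avoids the color $d$ amounts to adding $d$ on the set $U$ of vertices of $G$ on one side of the cycle.
No edge of color $d$ leaves $U$.
Hence $U$ is a disjoint union of chains for the two pairs of the form $\{c,c+d\}$, and adding $d$ on $U$ is a sequence of Kempe-changes.

Finally, two $4$-colorings that induce the same edge-coloring differ by a constant.
The same argument with $U=V(G)$ shows that they are Kempe-equivalent.
\end{proof}

Passing to line graphs, we see that \KR{3} is PSPACE-complete for $4$-regular planar graphs.
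This degree bound is optimal unless $\mathrm{P}=\mathrm{PSPACE}$.
Indeed, the triangular prism is the only connected graph of maximum degree at most three that has inequivalent $3$-colorings~\cite{FJP,LM}.

\section{Concluding remarks}\label{sec:conclusion}

Our results can be summarized as follows.
\begin{itemize}
\item[(i)] On planar graphs, \KR{k} is PSPACE-complete for $k=4$ (Theorem~\ref{thm:main}), as it is for $k=3$, while it is trivial for all other $k$.
\item[(ii)] Fisk's theorem gives way to PSPACE-completeness when four vertices of odd degree are allowed, or when the sphere is replaced by the torus (Theorem~\ref{thm:main}).
\item[(iii)] The edge version is PSPACE-complete for cubic planar graphs (Corollary~\ref{cor:edge}).
\end{itemize}

Each of these items leads to a question that we have not answered.

Concerning (i), one may ask how hard it is to decide whether \emph{all} $4$-colorings of a planar graph are Kempe-equivalent.
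Our reduction controls only the classes that contain a normal coloring, so it says nothing about this problem.

Concerning (ii), the number of vertices of odd degree is always even, and so one value lies between Fisk's theorem and ours.
What is the complexity for triangulations of the sphere with exactly two such vertices?
It would also be interesting to know whether the problem stays hard on $6$-regular triangulations of the torus, which are the ones studied in~\cite{MS}.

Concerning (iii), the cubic graphs in our reduction have four triangular faces.
We do not know whether the hardness persists for cyclically $5$-edge-connected cubic planar graphs, such as those that arise in the proof of the Four Color Theorem.

\end{document}
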